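\documentclass[12pt,reqno]{amsart}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cof}{cof}
\newcommand{\gch}{\mathrm{GCH}}
\newcommand{\sch}{\mathrm{SCH}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\def\br{\blacktriangleright}

\begin{document}
\baselineskip=17pt

\title[Hierarchies of $\delta$-strongly compact cardinals]{Which hierarchies of $\delta$-strongly compact cardinals are possible}
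\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagaria and Magidor asked whether several cardinals $\kappa_j$ can be, at the same time, the least exactly $\delta_j$-strongly compact cardinals.
You and Yuan showed that they can.
In this paper, we determine under $\gch$ all the ways in which the two sequences can be interleaved.
There is one nontrivial restriction: a limit of the $\delta_j$ that lies in the closure of the $\kappa_j$ must be the limit of the corresponding $\kappa_j$.
It follows from a new absorption theorem for countably complete ultrafilters, and it refutes a consistency result stated in the literature.
Every interleaving that obeys the restriction can be forced from supercompact cardinals.
\end{abstract}
\maketitle

\section{introduction}
Following Bagaria and Magidor \cite{BMa,BMb}, a cardinal $\kappa$ is $\delta$-strongly compact if every $\kappa$-complete filter extends to a $\delta$-complete ultrafilter.
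Write $K(\delta)$ for the least such $\kappa$, when there is one.
The function $K$ records the distance between the weak forms of strong compactness and the full notion.
Indeed, $\kappa$ is strongly compact when $K(\kappa)=\kappa$, and almost strongly compact when $K(\delta)\leq\kappa$ for all uncountable $\delta<\kappa$.

A single value of $K$ is by now well understood.
It can be singular \cite{BMa}, it can be inaccessible without being measurable \cite{Git}, and its possible cofinalities were determined by You and Yuan \cite{YYa}.
The behaviour of $K$ as a whole is a different matter.
Call $\delta$ a \emph{jump} if $K(\delta)$ exists and is not $\delta^+$-strongly compact.
In other words, $K(\delta)$ is the least \emph{exactly} $\delta$-strongly compact cardinal.
Bagaria and Magidor asked whether there can be several jumps $\delta<K(\delta)$.
You and Yuan \cite{YYb} produced a proper class of them, with the intervals $[\delta,K(\delta)]$ pairwise disjoint.
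They deduced that the least almost strongly compact cardinal can fail to be strongly compact, and they also considered overlapping intervals.
Later Rinot, You and Yuan \cite{RYY} used intersections of generic extensions to make a proper class of values of $K$ singular.

These results lead to the analogue of Easton's problem for $K$.
\begin{question}\label{q1}
For which increasing sequences $\langle \delta_j \mid j<\Omega\rangle$ and $\langle \kappa_j \mid j<\Omega\rangle$ can $\kappa_j$ be the least exactly $\delta_j$-strongly compact cardinal for every $j<\Omega$?
\end{question}

The constructions above suggest that any interleaving of the two sequences is possible.
We show that this is false, and we find exactly which interleavings are consistent with $\gch$.
After discarding some terms that are determined by the others, they are the ones that satisfy the following condition (Theorems \ref{necessary} and \ref{sufficient}):
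\begin{itemize}
\item[$(\star)$] For every limit $k\leq\Omega$, if $\sup_{j<k}\delta_j$ belongs to the closure of $\{\kappa_j\mid j<\Omega\}$, then $\sup_{j<k}\delta_j=\sup_{j<k}\kappa_j$.
\end{itemize}
For example, infinitely many of the $\delta_j$ may lie below $\kappa_0$, but they cannot be cofinal in $\kappa_0$.
The alternation $\delta_\omega<\kappa_0<\delta_{\omega+1}<\kappa_1<\delta_{\omega+2}<\cdots$ is also impossible, although each finite part of it is consistent.

The necessity of $(\star)$ comes from a more general fact (Theorem \ref{main}).
Under $\gch$, if $\lambda$ is a limit of jumps, then for every uncountable $\delta<\lambda$ some cardinal below $\lambda$ is $\delta$-strongly compact up to $\lambda$.
So, as in Silver's theorem on the continuum function, a restriction appears at limits that is invisible at the earlier stages.
One part of it needs no cardinal arithmetic at all: if $K(\delta)$ is greater than $\delta$ and than $K(\omega_1)$, then it is not a limit of jumps (Theorem \ref{zfc}).
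A consequence of these results is that \cite[Theorem 4.6]{YYb} is false as stated; see Remark \ref{correction}.
By a recent theorem of You \cite{You}, the assumption of $\gch$ amounts here to $\gch$ below $K(\omega_1)$.

The closest earlier restriction that we know is due to Goldberg \cite[Theorems 5.7 and 5.8]{Gol}.
Under $\sch$, he showed that the least almost strongly compact cardinal is strongly compact if its cofinality is uncountable.
His method, which builds on work of Silver and Kunen, uses one ultrafilter to absorb another into a small ultrapower.
It applies when the absorbing ultrafilter can extend all the filters involved.
Our Lemma \ref{absorb} is a descendant of this method.
The new point is that it asks for much less than absorption, and so it can be repeated across all the intervals on which an ultrafilter is decomposable (Theorem \ref{adequate}).

The sufficiency of $(\star)$ is proved by forcing.
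As in \cite{Git,YYb}, we destroy ultrafilters by adding Aronszajn trees with ascent paths, and as in \cite{RYY}, we recover them as limits of ultrafilters from larger models.
Condition $(\star)$ is what allows these limits to be taken.

\subsection*{The structure of the paper}
Section \ref{sec2} collects definitions and facts about ultrafilters.
Section \ref{sec3} contains the absorption theorem.
In Section \ref{sec4} we derive the restrictions on $K$ and prove the converse, which answers Question \ref{q1} under $\gch$.
Section \ref{sec5} lists what is left open.

\section{preliminaries}\label{sec2}
\subsection{Large cardinals}
Our notation follows \cite{Jech}.
Throughout, $\delta$, $\eta$ and $\zeta$ are uncountable cardinals.

\begin{definition}[\cite{BMa,BMb}]
Let $\delta\leq\kappa\leq\theta$ be cardinals.
Then $\kappa$ is \emph{$(\delta,\theta)$-strongly compact} if there is a $\delta$-complete fine ultrafilter over $\Pw_\kappa(\theta)$.
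It is \emph{$\delta$-strongly compact} if this holds for all $\theta\geq\kappa$, and \emph{exactly $\delta$-strongly compact} if, in addition, it is not $\delta^+$-strongly compact.
\end{definition}
This is equivalent to the definition by filter extension.
Let $S_\delta$ be the class of infinite cardinals that carry a $\delta$-complete uniform ultrafilter.
Clearly $\theta\in S_\delta$ implies $\cof(\theta)\in S_\delta$.
We use three known theorems.

\begin{theorem}[Ketonen \cite{Ket}; see \cite{Usu} and {\cite[Section 2]{Gol}}]\label{ketonen}
Let $\delta\leq\kappa\leq\theta$ with $\theta$ regular.
Then $\kappa$ is $(\delta,\theta)$-strongly compact if and only if every regular cardinal in $[\kappa,\theta]$ belongs to $S_\delta$.
\end{theorem}

\begin{theorem}[Kunen and Prikry \cite{KP}]\label{kp}
Suppose $\theta^+\in S_\delta$.
If $\theta$ is regular, then $\theta\in S_\delta$.
If $\cof(\theta)=\omega$, then all sufficiently large regular cardinals below $\theta$ belong to $S_\delta$.
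\end{theorem}

\begin{theorem}[Bagaria and Magidor \cite{BMb}]\label{bm}
$\sch$ holds above $K(\omega_1)$.
In particular, $\sigma^\omega=\sigma^+$ for every cardinal $\sigma>K(\omega_1)$ of cofinality $\omega$.
\end{theorem}

\begin{definition}
A cardinal $\mu$ is a \emph{$\delta$-gap} if the regular cardinals below $\mu$ that are not in $S_\delta$ are unbounded in $\mu$.
\end{definition}
The $\delta$-gaps form a closed class of limit cardinals, and a $\delta$-gap is a $\zeta$-gap for all $\zeta\geq\delta$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item If $K(\delta)$ exists, then it is a $\delta$-gap.
\item Every jump is measurable.
\item If $\zeta$ is a jump and $K(\zeta^+)$ exists, then some regular $\theta$ with $K(\zeta)\leq\theta<K(\zeta^+)$ belongs to $S_\zeta\setminus S_{\zeta^+}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $K(\delta)=\delta$, then $\delta$ is measurable and (1) is clear.
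Otherwise, by Theorem \ref{ketonen}, each interval $[\mu,K(\delta))$ with $\delta\leq\mu<K(\delta)$ contains a regular cardinal outside $S_\delta$.
By Theorem \ref{kp}, $K(\delta)$ is then a limit cardinal, and (1) follows.
If $\zeta$ is not measurable, then every $\zeta$-complete ultrafilter is $\zeta^+$-complete, which gives (2).
Clause (3) is immediate from Theorem \ref{ketonen}.
\end{proof}

\subsection{Ultrafilters}
If $U$ is an ultrafilter over $I$, then ``for $U$-many $x$'' means for all $x$ in some member of $U$.
The \emph{size} of $U$ is the least cardinality of a member of $U$.
So the size of a $\delta$-complete ultrafilter is $1$ or an element of $S_\delta$.
For a function $f$ on $I$, we write $f_*U=\{B\mid f^{-1}[B]\in U\}$.
The \emph{$U$-limit} of ultrafilters $Y_x$ consists of the sets that belong to $Y_x$ for $U$-many $x$.
A set of pairs belongs to $U\otimes W$ if it contains $(x,y)$ for $U$-many $x$ and then $W$-many $y$.
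These operations preserve $\delta$-completeness.

The next lemma combines an argument of Silver \cite{Sil} with a use of $\sch$ in the spirit of \cite[Section 5]{Gol}.

\begin{lemma}\label{finest}
Suppose $\mu$ is a strong limit $\delta$-gap, and there is $\mu_0<\mu$ such that $\sigma^\omega=\sigma^+$ for all cardinals $\sigma\in(\mu_0,\mu]$ of cofinality $\omega$.
Let $U$ be a $\delta$-complete ultrafilter over $I$.
Then there is a function $h$ from $I$ into a set of size less than $\mu$ such that every function from $I$ into a set of size less than $\mu$ agrees on a member of $U$ with $e\circ h$ for some $e$.
\end{lemma}
\begin{proof}
First we claim that the sizes less than $\mu$ of the ultrafilters $f_*U$ are bounded below $\mu$.
Suppose not.
Choose $\mu_0<\theta_0<\rho_0<\theta_1<\rho_1<\cdots<\mu$ and $f_n:I\to\theta_n$ such that $(f_n)_*U$ is uniform and $\rho_n$ is a regular cardinal outside $S_\delta$.
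Let $\sigma=\sup_n\theta_n$ and $f(x)=\langle f_n(x)\mid n<\omega\rangle$.
The size of $f_*U$ is at least $\sigma$ and at most $\sigma^\omega=\sigma^+$.
It is not $\sigma$, since $\cof(\sigma)=\omega\notin S_\delta$.
So $\sigma^+\in S_\delta$, and the $\rho_n$ contradict Theorem \ref{kp}.

Let $\nu<\mu$ be an infinite cardinal bounding these sizes.
Write $g\leq h$ if $g$ agrees with some $e\circ h$ on a member of $U$.
Every function into a set of size less than $\mu$ is equivalent under $\leq$ to a function into $\nu$.
Since $\mu$ is a strong limit, any $(2^\nu)^+$ functions into $\nu$ can be combined into a single function into a set of size less than $\mu$.
So they have an upper bound $h:I\to\nu$.
If there were no greatest function $I\to\nu$, we could build a strictly increasing chain of length $(2^\nu)^+$ and then find an upper bound $h:I\to\nu$ for it.
But there are at most $2^\nu$ equivalence classes below $h$.
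\end{proof}
We call such an $h$ a \emph{finest map for $U$ below $\mu$}.

\subsection{Forcing}
We use Easton's lemma \cite[Lemma 15.19]{Jech} in the following form.
If $\PP$ is ${\leq}\gamma$-closed and $\QQ$ is $\gamma^+$-c.c., then $V^{\QQ\times\PP}$ and $V^{\QQ}$ have the same $\gamma$-sequences of ordinals.
We say that a supercompact cardinal $\kappa$ is \emph{indestructible} if it remains supercompact after every ${<}\kappa$-directed closed forcing that preserves $\gch$.
By Apter's version \cite{Apt} of the Laver preparation, one can arrange $\gch$ together with the indestructibility of all supercompact cardinals; see the beginning of \cite[Section 4]{YYb}.

\section{the proofs for one gap}\label{sec3}
In this section we fix $\delta<\lambda$, where $\lambda$ is a $\delta$-gap.
Our aim is to replace an ultrafilter that is fairly complete by one that is as complete as we like below $\lambda$, while keeping most sets from a given family.

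\begin{definition}
Let $W$ be a $\delta$-complete ultrafilter over $J$.
A cardinal $\eta\in[\delta,\lambda)$ is \emph{adequate for $W$} if the following holds.
Whenever $E$ is an $\eta$-complete ultrafilter over a set $I$, $\langle A_u\mid u\in J\rangle$ is a sequence of members of $E$, and $\zeta<\lambda$,
there is a $\zeta$-complete ultrafilter $Y$ over $I$ such that $A_u\in Y$ for $W$-many $u$.
\end{definition}
If $W$ has size less than $\lambda$, then every $\eta\in[\delta,\lambda)$ above its size is adequate, since we may take $Y$ principal.
We will also use the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $U$ be a fine ultrafilter over $\Pw_\mu(\tau)$, and let $\theta\in[\mu,\tau]$ be regular.
Then an ultrafilter over $\theta$ is uniform if and only if it contains $\theta\setminus\sup(a\cap\theta)$ for $U$-many $a$.
\end{itemize}

\begin{lemma}\label{absorb}
Let $\mu\geq\lambda$ satisfy the hypotheses of Lemma \ref{finest}, and suppose that every $\delta$-complete ultrafilter of size less than $\mu$ has an adequate cardinal.
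Suppose $\tau\geq\mu$ and there is a $\delta$-complete fine ultrafilter $U$ over $\Pw_\mu(\tau)$.
Let $W$ be a $\delta$-complete ultrafilter over $J$.
Then all sufficiently large $\eta<\lambda$ have the following property.

Let $E$ be an $\eta$-complete ultrafilter over $I$, and let $\langle A_u\mid u\in J\rangle$ be a sequence of members of $E$ with at most $\tau$ values.
Let $\zeta<\lambda$, and let $\mathcal S$ be a family of at most $\tau$ subsets of $\Pw(I)$, each of size less than $\zeta$.
Then there is an ultrafilter $Y$ over $I$ such that
\begin{enumerate}
\item $A_u\in Y$ for $W$-many $u$, and
\item for every $\mathcal A\in\mathcal S$, the members of $\mathcal A\cap Y$ have a common point.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W'=W\otimes U\otimes U$, and let $h'$ be a finest map for $W'$ below $\mu$.
Let $\eta$ be adequate for $h'_*W'$.

Suppose $E$, $\langle A_u\mid u\in J\rangle$, $\zeta$ and $\mathcal S$ are given.
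Let $h:I\to Z$ be a finest map for $E$ below $\mu$, where $|Z|<\mu$, and let $F=h_*E$.
Enumerate $\mathcal S\cup\{\{A_u\}\mid u\in J\}$ as $\langle\mathcal A_i\mid i<\tau\rangle$.
For $a\in\Pw_\mu(\tau)$, put $s_a=\bigcup_{i\in a}\mathcal A_i$.
Then $2^{|s_a|}<\mu$, so the map $x\mapsto\{B\in s_a\mid x\in B\}$ factors through $h$ on a member of $E$.
Hence there is $f_a:Z\to I$ such that, for $E$-many $x$, the points $x$ and $f_a(h(x))$ belong to the same members of $s_a$.

For $u\in J$ and $a,b\in\Pw_\mu(\tau)$, let $R(u,a,b)$ be the set of $z\in Z$ such that
\begin{itemize}
\item $f_a(z)$ and $f_b(z)$ belong to the same members of $s_a\cap s_b$, and
\item if $A_u\in s_a$, then $f_a(z)\in A_u$.
\end{itemize}
Then $R(u,a,b)\in F$.
Since $|\Pw(Z)|<\mu$, the function $R$ factors through $h'$ on a member of $W'$.
As $F$ is $\eta$-complete and $\eta$ is adequate for $h'_*W'$, there is a $\zeta$-complete ultrafilter $Y^-$ over $Z$ such that $R(u,a,b)\in Y^-$ for $W'$-many $(u,a,b)$.
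Let $Y$ be the $U$-limit of the ultrafilters $(f_a)_*Y^-$.

For $W$-many $u$, there are $U$-many $a$ such that $A_u\in s_a$ and $R(u,a,b)\in Y^-$ for some $b$.
For these $a$ we have $A_u\in(f_a)_*Y^-$.
This proves (1).

For (2), fix $\mathcal A\in\mathcal S$.
Choose $u$ and $a$ such that $\mathcal A\subseteq s_a$ and $R(u,a,b)\in Y^-$ for $U$-many $b$.
Given $B\in\mathcal A\cap Y$, there is $b$ such that $\mathcal A\subseteq s_b$, $R(u,a,b)\in Y^-$ and $B\in(f_b)_*Y^-$.
It follows that $B\in(f_a)_*Y^-$.
Thus $\mathcal A\cap Y$ is contained in the $\zeta$-complete ultrafilter $(f_a)_*Y^-$, and $|\mathcal A|<\zeta$.
\end{proof}

If $\tau$ is large compared with $I$, we can take $\mathcal S=[\Pw(I)]^{<\zeta}$, and then $Y$ is $\zeta$-complete.
In the induction below, however, $\tau$ is dictated by $W$, and $I$ may be as large as $\tau$.
That case needs a further limit of ultrafilters.

\begin{theorem}\label{adequate}
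Assume $\gch$.
Then every $\delta$-complete ultrafilter has an adequate cardinal.
\end{theorem}
\begin{proof}
We argue by induction on the size $t$ of the ultrafilter $W$.
We may assume that $t\geq\lambda$ and that $W$ is uniform over $t$.
Let $\mu$ be the largest $\delta$-gap less than or equal to $t$.
Let $\tau=t^+$ if $t^+\in S_\delta$, and let $\tau=t$ otherwise.
Then $\tau\in S_\delta$.

Every regular $\rho\in[\mu,\tau]$ belongs to $S_\delta$.
Otherwise, by Theorem \ref{kp}, no $\rho^{+n}$ belongs to $S_\delta$.
Then $\rho^{+\omega}$ is a $\delta$-gap above $\mu$, so $\tau=\rho^{+n}$ for some $n$, a contradiction.

It follows that there is a $\delta$-complete fine ultrafilter $U$ over $\Pw_\mu(\tau)$.
If $\tau$ is regular, this is Theorem \ref{ketonen}.
If $\tau$ is singular, fix an increasing sequence of regular cardinals $\tau_\xi$ cofinal in $\tau$, and a $\delta$-complete uniform ultrafilter $D$ over $\cof(\tau)$.
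When $\tau=\mu$, take the image of $D$ under $\xi\mapsto\tau_\xi$.
When $\tau>\mu$, take the $D$-limit of $\delta$-complete fine ultrafilters over the sets $\Pw_\mu(\tau_\xi)$.

By the induction hypothesis, Lemma \ref{absorb} applies to $\mu$ and $\tau$.
Choose $\eta\in[\delta,\lambda)$ that has the property in that lemma both for $W$ and for $U$.
Increasing $\eta$ if necessary, we may also assume:
\begin{equation}\label{top}
\text{if $\cof(\tau)\in S_\eta$, then $\cof(\tau)\in S_\zeta$ for all $\zeta<\lambda$.}
\end{equation}
We show that $\eta$ is adequate for $W$.
Fix $\zeta<\lambda$.

If $|I|<\tau$, then $|[\Pw(I)]^{<\zeta}|\leq\tau$ by $\gch$.
So for such $I$, the ultrafilter in Lemma \ref{absorb} may be taken $\zeta$-complete.
Applying this with $U$ in place of $W$, and using $(\dagger)$, we obtain:
\begin{equation}\label{below}
\text{every regular $\theta\in[\mu,\tau)$ that belongs to $S_\eta$ belongs to $S_\zeta$.}
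\end{equation}

Now let $E$ be an $\eta$-complete ultrafilter over $I$, and let $A_u\in E$ for $u<t$.
We may replace $E$ by its image under $x\mapsto\{u<t\mid x\in A_u\}$, because an ultrafilter over the range of this map can be pushed back to $I$ along a section.
The size of the image is at most $2^t=t^+$.
It is $1$ or belongs to $S_\delta$, so it is at most $\tau$.
Thus we may assume that $E$ is uniform and $|I|\leq\tau$.
The case $|I|<\tau$ was settled in the previous paragraph.
So assume $|I|=\tau$.
Then $\tau\in S_\eta$, and hence $\cof(\tau)\in S_\zeta$ by \eqref{top}.

We claim that there is a family $\mathcal C\subseteq\Pw(\tau)$ of size at most $\tau$ such that $2^{2^{|c|}}<\tau$ for all $c\in\mathcal C$, together with a $\zeta$-complete ultrafilter $Y_0$ over $\mathcal C$ such that each $u<\tau$ belongs to $Y_0$-many $c$.
There are two cases.

$\br$ $\tau$ is a limit cardinal.
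Let $\mathcal C$ be a cofinal set of ordinals below $\tau$ of order type $\cof(\tau)$, and use $\cof(\tau)\in S_\zeta$.

$\br$ $\tau=\nu^{+n}$, where $\nu$ is a limit cardinal and $0<n<\omega$.
Then $\nu\geq\mu$.
By Theorem \ref{kp}, every regular cardinal in $[\nu,\tau]$ belongs to $S_\eta$.
By \eqref{top} and \eqref{below}, they all belong to $S_\zeta$.
So Theorem \ref{ketonen} provides $Y_0$ for $\mathcal C=\Pw_\nu(\tau)$.

For $c\in\mathcal C$, call two points of $I$ $c$-equivalent if they belong to the same sets $A_u$ with $u\in c\cap t$.
Let $\mathcal B_c$ be the family of unions of $c$-equivalence classes, and let $r_c:I\to I$ send each point to a chosen representative of its class.
Since $|\mathcal B_c|<\tau$, the family $\mathcal S=\bigcup_{c\in\mathcal C}[\mathcal B_c]^{<\zeta}$ has size at most $\tau$.
Let $Y^*$ be given by Lemma \ref{absorb} for this $\mathcal S$, and put $Y_c=(r_c)_*Y^*$.
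Every preimage under $r_c$ belongs to $\mathcal B_c$, so $Y_c$ is $\zeta$-complete.
Moreover, for $u\in c\cap t$, we have $A_u\in Y_c$ if and only if $A_u\in Y^*$.
Hence the $Y_0$-limit of the $Y_c$ is $\zeta$-complete and contains $A_u$ for $W$-many $u$.

This completes the proof of Theorem \ref{adequate}.
\end{proof}

\section{main theorems}\label{sec4}
\subsection{Limits of jumps}
\begin{theorem}\label{main}
Assume $\gch$, and let $\lambda$ be a limit of jumps.
Then $\lambda$ is not a $\delta$-gap for any uncountable $\delta<\lambda$.
Equivalently, for every such $\delta$ there is $\mu<\lambda$ that is $(\delta,\theta)$-strongly compact for all $\theta\in[\mu,\lambda)$.
\end{theorem}
\begin{proof}
The two formulations are equivalent by Theorem \ref{ketonen}.
Suppose $\delta<\lambda$ and $\lambda$ is a $\delta$-gap.
Note that $K(\zeta)$ exists for all $\zeta<\lambda$.
Let $\tau$ be a regular cardinal above all these values, and let $U$ be a $\delta$-complete fine ultrafilter over $\Pw_{K(\delta)}(\tau)$.
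By Theorem \ref{adequate}, some $\eta<\lambda$ is adequate for $U$.
Pick a jump $\zeta\in[\eta,\lambda)$.
By Lemma \ref{basic}, there is a regular $\theta\in[K(\delta),\tau]$ in $S_\zeta\setminus S_{\zeta^+}$.
Let $E$ be a $\zeta$-complete uniform ultrafilter over $\theta$.
It contains every set $A_a=\theta\setminus\sup(a\cap\theta)$ with $a\in\Pw_{K(\delta)}(\tau)$.
By adequacy and $(\dagger)$, there is a $\zeta^+$-complete uniform ultrafilter over $\theta$, a contradiction.
\end{proof}

When the gap is a value of $K$, one application of Lemma \ref{absorb} suffices, and $\gch$ is not needed.

\begin{theorem}\label{zfc}
Suppose $\delta<\kappa=K(\delta)$, and either $\kappa>K(\omega_1)$ or $\sch$ holds.
Then the jumps are bounded below $\kappa$.
\end{theorem}
\begin{proof}
Suppose not.
By Lemma \ref{basic}, $\kappa$ is a $\delta$-gap and a limit of measurable cardinals.
So it satisfies the hypotheses of Lemma \ref{finest}, by $\sch$ or by Theorem \ref{bm}.
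Let $\tau$ be a regular cardinal greater than $2^{K(\zeta)}$ for all $\zeta<\kappa$, and let $U$ be a $\delta$-complete fine ultrafilter over $\Pw_\kappa(\tau)$.
Apply Lemma \ref{absorb} with $\lambda=\mu=\kappa$ and $W=U$ to obtain $\eta$.
Its assumption on ultrafilters of size less than $\mu$ holds trivially here.
Choose $\zeta$, $\theta$, $E$ and the sets $A_a$ as in the previous proof.
The family $\mathcal S=[\Pw(\theta)]^{<\zeta^+}$ has size $2^\theta<\tau$.
So Lemma \ref{absorb} and $(\dagger)$ give $\theta\in S_{\zeta^+}$, a contradiction.
\end{proof}

\begin{corollary}\label{closure}
Assume $\gch$.
If $\lambda$ is a limit of jumps and belongs to the closure of the range of $K$, then $K(\delta)<\lambda$ for all uncountable $\delta<\lambda$.
\end{corollary}
\begin{proof}
Suppose $\delta<\lambda\leq K(\delta)$.
By Theorem \ref{main}, it suffices to show that $\lambda$ is a $\zeta$-gap for some $\zeta<\lambda$.
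If $\lambda$ is a value of $K$, then $\lambda=K(\zeta)$ for some $\zeta<\lambda$, since $K(\lambda)=\lambda$ would imply $K(\delta)=\lambda$.
So Lemma \ref{basic} applies.
Otherwise $\lambda$ is a limit of values $K(\zeta)<\lambda$.
These have $\zeta<\delta$, so they are $\delta$-gaps, and therefore so is $\lambda$.
\end{proof}

\begin{corollary}
Assume $\gch$.
If $K(\omega_1)$ exists and no successor cardinal below it carries a countably complete uniform ultrafilter, then there are only finitely many jumps below $K(\omega_1)$.
\end{corollary}
\begin{proof}
A limit of jumps $\lambda\leq K(\omega_1)$ would be an $\omega_1$-gap.
\end{proof}

\begin{remark}\label{correction}
We use the numbering of the arXiv version of \cite{YYb}.
Theorem 4.6 there starts from a set $\mathcal K$ of supercompact cardinals of order type at most $\kappa_0+1$, where $\kappa_0=\min(\mathcal K)$, and increasing measurable cardinals $\delta_\kappa$ for $\kappa\in\mathcal K$, with supremum at most $\kappa_0$.
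It asserts that in some extension $\gch$ holds, each $\kappa\in\mathcal K$ is exactly $\delta_\kappa$-strongly compact, and $\kappa_0=K(\delta_{\kappa_0})$.
If $\mathcal K$ has order type $\kappa_0$, then the $\delta_\kappa$ would be jumps cofinal in $\kappa_0$.
This contradicts Theorem \ref{zfc}.
The argument in \cite{YYb} provides ultrafilters between consecutive members of $\mathcal K$, but not on the regular cardinals just above a limit point of $\mathcal K$.
The construction for Theorem 4.7 there meets the same obstacle.
Theorems 4.1 and 4.4 of \cite{YYb}, which answer the questions of Bagaria and Magidor and of Boney and Brooke-Taylor, are not affected.
\end{remark}

\subsection{The possible hierarchies}
\begin{definition}
A \emph{pattern} is a sequence $\langle(\delta_j,\kappa_j)\mid j<\Omega\rangle$ of pairs of uncountable cardinals such that, for all $j<\Omega$, the cardinal $\delta_j$ is regular,
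\[
\delta_j\leq\kappa_j,\qquad \delta_j>\sup_{i<j}\delta_i,\qquad\text{and}\qquad\kappa_j>\sup_{i<j}\kappa_i.
\]
It is \emph{realized} if $\kappa_j$ is the least exactly $\delta_j$-strongly compact cardinal for all $j<\Omega$.
For $j\leq\Omega$, let $\sigma_j=\sup(\{\omega\}\cup\{\delta_i\mid i<j\})$.
\end{definition}

Nothing is lost by asking for strict inequalities at limit stages.
Indeed, let $\langle\delta_j\rangle$ be any increasing sequence of jumps, let $\kappa_j=K(\delta_j)$, and let $j$ be a limit ordinal.
If $\delta_j=\sigma_j$, then taking limits along a measure on $\delta_j$ shows that $\kappa_j=\sup_{i<j}\kappa_i$.
So this value is determined by the earlier ones.
If $\delta_j>\sigma_j$, then $\kappa_j>\sup_{i<j}\kappa_i$, because $\cof(K(\delta))\geq\delta$ for all $\delta$ (see \cite{YYa}).

\begin{theorem}\label{necessary}
Assume $\gch$.
Then every realized pattern satisfies $(\star)$.
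\end{theorem}
\begin{proof}
Let $k\leq\Omega$ be a limit ordinal such that $\sigma_k$ is in the closure of $\{\kappa_j\mid j<\Omega\}$.
By Corollary \ref{closure}, $\delta_j\leq\kappa_j<\sigma_k$ for all $j<k$.
\end{proof}

\begin{theorem}\label{sufficient}
Assume $\gch$, and let $\langle(\delta_j,\kappa_j)\mid j<\Omega\rangle$ be a pattern that satisfies $(\star)$.
Suppose that, for each $j<\Omega$,
\begin{enumerate}
\item $\kappa_j$ is an indestructible supercompact cardinal, and
\item $\delta_j$ is measurable, and it is supercompact if infinitely many $\delta_i$ with $i>j$ lie below $\kappa_j$.
\end{enumerate}
Then the pattern is realized in a forcing extension that preserves cofinalities and $\gch$.
Moreover, in this extension $K(\delta)=\kappa_j$ whenever $\sigma_j<\delta\leq\delta_j$.
\end{theorem}

By Theorem \ref{main}, measurability of the $\delta_j$ cannot be enough in general: the extension has partially strongly compact cardinals below every limit of the $\delta_j$.

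\begin{proof}
For $j\leq\Omega$, let $\theta_j=\sigma_j$ if $\sigma_j$ is regular, and let $\theta_j=\sigma_j^+$ otherwise.
So $\theta_0=\omega$ and $\theta_{j+1}=\delta_j$.
In any model of $\zfc$ with the same cofinalities, a $\sigma_j^+$-complete ultrafilter is $\theta_j^+$-complete.

By $(\star)$, no $\kappa_j$ is of the form $\sigma_k$ with $k$ a limit ordinal.
So for $j<\Omega$ we can choose an inaccessible $\eta_j<\kappa_j$ that is above $\sup_{i<j}\kappa_i$ and above every $\sigma_k$ less than $\kappa_j$.
Let $C$ be the class of $\rho$ with $V_\rho\prec_{\Sigma_2}V$, and put
\[
\Lambda_j=\{\rho^+\mid \rho\in C\cap(\eta_j,\kappa_j)\text{ and $\rho$ is not a limit point of $C$}\}.
\]
Since $\kappa_j$ is supercompact, $C\cap\kappa_j=\{\rho<\kappa_j\mid V_\rho\prec_{\Sigma_2}V_{\kappa_j}\}$, and $\Lambda_j$ is unbounded in $\kappa_j$.
Let $\Lambda_\Omega$ consist of one regular cardinal above $\theta_\Omega$ and $\sup_{j<\Omega}\kappa_j$.
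Let $\Lambda=\bigcup_{j\leq\Omega}\Lambda_j$.

Let $\PP$ be the following Easton product of Cohen forcings.
A condition is a partial function $p$ from
\[
\{(\alpha,\nu,\beta)\mid \text{for some $j\leq\Omega$, }\alpha\in\Lambda_j,\ \nu<\theta_j\text{ and }\beta<\alpha\}
\]
to $2$ such that, for every regular $\gamma$, its domain has fewer than $\gamma$ triples with $\alpha\leq\gamma$.
The order is reverse inclusion.
Then $\PP$ preserves cofinalities and $\gch$, so both are preserved in every intermediate model of $\zfc$.

A \emph{cut} is an element $a$ of $\prod_{j\leq\Omega}\theta_j$, computed in $V$.
Let $p^a$ be the restriction of $p$ to the triples with $\nu\geq a(j)$, where $\alpha\in\Lambda_j$.
Let $\PP^a=\{p^a\mid p\in\PP\}$, which is a factor of $\PP$.
Define
\[
p\leq^*q\iff p\supseteq q^a\text{ for some cut }a,
\]
and let $\RR=(\PP,\leq^*)$.
If $q\supseteq p^a$, then $p\cup q^a$ is a condition that extends $p$ and is $\leq^*q$.
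So the identity is a projection from $\PP$ to $\RR$.

Let $G$ be $\PP$-generic, and let $G^a=G\cap\PP^a$.
The induced $\RR$-generic filter is
\[
G^*=\{q\mid q^a\in G\text{ for some cut }a\}.
\]
Our model is $V[G^*]$.
Note that $V[G^*]\subseteq V[G^a]$ for every cut $a$.
For $\Gamma\subseteq\Lambda$, a subscript $\Gamma$ denotes restriction to the triples with $\alpha\in\Gamma$.
The pointwise maximum of two cuts is a cut, so $\RR\cong\RR_\Gamma\times\RR_{\Lambda\setminus\Gamma}$.

\begin{lemma}\label{kill}
In $V[G^*]$, no $\alpha\in\Lambda_j$ carries a $\sigma_j^+$-complete uniform ultrafilter.
\end{lemma}
\begin{proof}
Suppose $U\in V[G^*]$ is such an ultrafilter.
Then it is $\theta_j^+$-complete.
Let $g=\bigcup G$.
By row $\nu$ we mean the triples of the form $(\alpha,\nu,\beta)$.
In $V[G^*]$, choose for each $\beta<\alpha$ a condition $t_\beta\in G^*$ with domain $\{\alpha\}\times\theta_j\times\beta$.
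Each $t_\beta$ agrees with $g$ from some row on.
So for each $\beta$ there is $\nu_\beta<\theta_j$ such that, for $U$-many $\beta'>\beta$, the conditions $t_\beta$ and $t_{\beta'}$ agree from row $\nu_\beta$ on.
Fix $\nu^*$ and an unbounded $B\subseteq\alpha$ with $\nu_\beta=\nu^*$ for all $\beta\in B$.
The $t_\beta$ with $\beta\in B$ agree with each other from row $\nu^*$ on, so their union on these rows is a function $b\in V[G^*]$.

In $V[G]$, the cardinal $\alpha>\theta_j$ is regular.
So there is $\nu\geq\nu^*$ such that unboundedly many $t_\beta$ with $\beta\in B$ agree with $g$ on row $\nu$.
Then row $\nu$ of $g$ is row $\nu$ of $b$, and it belongs to $V[G^*]$.
But it is generic over $V[G^a]$ for any cut $a$ with $a(j)>\nu$, a contradiction.
\end{proof}

By Theorem \ref{ketonen}, it follows that in $V[G^*]$ no cardinal below $\kappa_j$ is $\sigma_j^+$-strongly compact.
Using $\Lambda_{j+1}$, it also follows that $\kappa_j$ is not $\delta_j^+$-strongly compact.
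It remains to prove that each $\kappa_i$ is $\delta_i$-strongly compact.
The first step is a standard lifting argument.

\begin{lemma}\label{lift}
Let $\kappa=\kappa_i$.
Let $N$ be $V$ or an extension of $V$ by ${<}\kappa$-closed forcing, and suppose $\kappa$ is supercompact in $N$.
Then $\RR_{\Lambda\cap\kappa}$ forces over $N$ that $\kappa$ is strongly compact.
\end{lemma}
\begin{proof}
Work in $N$, and note that $N_\kappa=V_\kappa$.
Let $\Theta\geq\kappa$ be regular, and let $\gamma>\Theta$ be a beth fixed point of cofinality greater than $\kappa$.
Take a $\gamma$-supercompactness embedding $\pi:N\to M$ such that $\kappa$ is not $\gamma$-supercompact in $M$.

The set $\pi(C\cap\kappa)$ has no element $\rho\in(\kappa,\gamma]$.
Otherwise $\kappa$ would be supercompact in $M_\rho=N_\rho$, and hence in $M_{\pi(\kappa)}$, because supercompactness is a $\Pi_2$ property.
Also $\kappa$ is a limit point of $\pi(C\cap\kappa)$.
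Therefore $\pi(\Lambda\cap\kappa)$ does not meet $[\kappa,\gamma]$.
Only the part of a cut with indices $j\leq i$ matters for $\RR_{\Lambda\cap\kappa}$, and $\pi$ fixes the set of these parts pointwise and as a set.
So $\pi(\RR_{\Lambda\cap\kappa})=\RR_{\Lambda\cap\kappa}\times\RR'$, where $\RR'$ is a projection of a ${\leq}\gamma$-closed Easton product $\PP'$.

Let $\xi=\sup\pi''\Theta<\pi(\Theta)$.
There are fewer than $\gamma$ pairs $(\dot A,p)$, where $\dot A$ is a nice $\RR_{\Lambda\cap\kappa}$-name for a subset of $\Theta$ and $p\in\RR_{\Lambda\cap\kappa}$.
Building a decreasing sequence in $\PP'$, we find $q\in\PP'$ such that, for every such $\dot A$, densely many $p$ have the property that $(p,q)$ decides $\xi\in\pi(\dot A)$.
If $H$ is $\RR_{\Lambda\cap\kappa}$-generic over $N$, then
\[
\{\dot A^H\mid (p,q)\Vdash\xi\in\pi(\dot A)\text{ for some }p\in H\}
\]
belongs to $N[H]$.
It is the ultrafilter derived from $\xi$ and the lift of $\pi$ obtained by forcing below $q$.
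So it is a $\kappa$-complete uniform ultrafilter over $\Theta$, and Theorem \ref{ketonen} applies.
\end{proof}

From now on fix $i<\Omega$, and write $\kappa=\kappa_i$ and $\delta=\delta_i$.
Let
\[
J=\{j\mid i<j\leq\Omega\text{ and }\theta_j<\kappa\},
\]
and let $X=\prod_{j\in J}\theta_j$, computed in $V$ and ordered pointwise.
Then $|X|<\eta_i$.
A \emph{cone} is a set of the form $\{x\in X\mid x\geq a\}$ with $a\in X$.
The next lemma uses the full force of $(\star)$.

\begin{lemma}\label{cones}
In $V[G^*_{\Lambda\cap\kappa}]$, there is a $\delta$-complete ultrafilter $E$ over $X$ that contains every cone.
\end{lemma}
\begin{proof}
We may assume $J\neq\emptyset$.
Call $j,k\in J$ equivalent if no element of $\Lambda$ lies between $\sigma_j$ and $\sigma_k$.
The equivalence classes are intervals.
If $j<k$ are not equivalent, then some $\kappa_l$ belongs to $(\sigma_j,\sigma_k]$, by the choice of $\eta_l$.
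On the other hand, suppose $k>i$ is a limit ordinal with $\sigma_k\leq\kappa$.
Then $\sigma_k<\sup_{l<k}\kappa_l$, so by $(\star)$, $\sigma_k$ is not in the closure of the $\kappa_l$.
It follows that there are only finitely many classes, and that none of them begins with a limit ordinal.

Split each finite class into singletons.
Let $J'$ be one of the finitely many resulting pieces, and let $X'=\prod_{k\in J'}\theta_k$, computed in $V$.
The least element of $J'$ is $j+1$ for some $j\geq i$.
Put $\sigma=\theta_{j+1}=\delta_j\geq\delta$.
Then $\sigma$ is measurable in $V$.
If $J'$ is infinite, then $\sigma$ is supercompact in $V$ by hypothesis (2), since $\kappa\leq\kappa_j$.

If $\sigma$ is one of the $\kappa_l$, then it is strongly compact in $V[G^*_{\Lambda\cap\sigma}]$ by Lemma \ref{lift}.
Otherwise $\Lambda\cap\sigma$ is bounded in $\sigma$, because $\sigma$ lies in no interval $(\eta_l,\kappa_l)$ and fewer than $\sigma$ of the $\kappa_l$ are below $\sigma$.
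So the L\'evy--Solovay theorem applies.
In both cases $\sigma$ is measurable in $V[G^*_{\Lambda\cap\sigma}]$, and strongly compact there if $J'$ is infinite.
The forcing $\RR_{\Lambda\cap\sigma}$ is $\sigma$-c.c., and each $\theta_k$ with $k\in J'$ is a regular cardinal greater than or equal to $\sigma$.
Hence the cones of $X'$ generate a $\sigma$-complete filter in $V[G^*_{\Lambda\cap\sigma}]$.
This filter extends there to a $\sigma$-complete ultrafilter $E'$.
(If $J'$ is a singleton, then $X'$ is a copy of $\sigma$, and a measure on $\sigma$ will do.)

Let $\Lambda_l$ contain the least element of $\Lambda$ above $\sigma$, so that $l\leq i$.
All $\sigma_k$ with $k\in J'$ are below this element.
Therefore $|X'|<\eta_l$, and $\Lambda\cap[\sigma,\eta_l]=\emptyset$.
By Easton's lemma, $E'$ remains a $\sigma$-complete ultrafilter in $V[G^*_{\Lambda\cap\kappa}]$.
Let $E$ be the $\otimes$-product of the finitely many ultrafilters $E'$.
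\end{proof}

The last step is an instance of the limit construction in \cite[Section 3]{RYY}.

\begin{lemma}\label{limit}
In $V[G^*]$, every regular $\Theta\geq\kappa$ carries a $\delta$-complete uniform ultrafilter.
\end{lemma}
\begin{proof}
Split $\Lambda\setminus\kappa$ into $\Gamma_0=\bigcup_{j\in J}\Lambda_j$ and its complement $\Gamma_1$.
Let
\[
N_0=V[G^*_{\Lambda\cap\kappa}][G^*_{\Gamma_1}],\qquad \QQ=\PP_{\Gamma_0},\qquad H=G_{\Gamma_0}.
\]
Then $V[G^*]=N_0[H^*]$, and the elements of $X$ are the cuts for $\QQ$.
By Easton's lemma, $N_0[H]$ and $V[G^*_{\Lambda\cap\kappa}]$ have the same $\kappa$-sequences of ordinals.
So the ultrafilter $E$ of Lemma \ref{cones} is still a $\delta$-complete ultrafilter in $N_0[H]$.

The forcing $\RR_{\Gamma_1}$ is ${<}\kappa$-directed closed.
Indeed, $\theta_j\geq\kappa$ is regular whenever $\Lambda_j\subseteq\Gamma_1$.
So for a directed set $D$ of size less than $\kappa$, there is one cut $a$ such that the conditions $p^a$ with $p\in D$ are pairwise compatible functions.
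Their union is a lower bound for $D$.
For each $x\in X$, the forcing $\QQ^x$ is also ${<}\kappa$-directed closed.
By indestructibility and Lemma \ref{lift}, $\QQ^x$ forces over $N_0$ that $\kappa$ is strongly compact.

In $N_0$, choose for each $x\in X$ a $\QQ^x$-name $\dot U_x$ for a $\kappa$-complete uniform ultrafilter over $\Theta$.
Let $U_x\in N_0[H^x]$ be its value.
Since $N_0[H^*]\subseteq N_0[H^x]$, we can define in $N_0[H]$
\[
U=\{A\in\Pw(\Theta)\cap N_0[H^*]\mid\{x\in X\mid A\in U_x\}\in E\}.
\]
Then $U$ is a $\delta$-complete uniform ultrafilter on $\Pw(\Theta)\cap N_0[H^*]$.
It remains to see that $U\in N_0[H^*]$.

Let $\dot A\in N_0$ be an $\RR_{\Gamma_0}$-name for a subset of $\Theta$, with value $A$.
Since $H^*$ is computed from $H^x$, we may regard $\dot A$ as a $\QQ^x$-name for each $x$.
It suffices to show that $A\in U$ if and only if
\begin{equation}\label{define}
\{x\in X\mid p^x\Vdash_{\QQ^x}\dot A\in\dot U_x\}\in E\quad\text{for some }p\in H^*.
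\end{equation}
Suppose $A\in U$.
The set $Z=\{x\mid A\in U_x\}$ belongs to $N_0$.
Take $p\in H$ forcing that $\dot A\in\dot U_x$ for all $x\in Z$.
As $\QQ^x$ is a factor of $\QQ$, the condition $p^x$ forces $\dot A\in\dot U_x$ for each $x\in Z$.
So \eqref{define} holds.
Conversely, suppose $p\in H^*$ witnesses \eqref{define}.
There is $a\in X$ with $p^a\in H$, and then $p^x\in H^x$ for all $x\geq a$.
Since $E$ contains the cone above $a$, we get $A\in U$.
\end{proof}

By Lemma \ref{limit} and Theorem \ref{ketonen}, $\kappa_i$ is $\delta_i$-strongly compact in $V[G^*]$.
This completes the proof of Theorem \ref{sufficient}.
\end{proof}

In a pattern that satisfies $(\star)$, no term is a limit of other terms.
So the pattern can be copied, preserving the order of all its terms, onto any sufficiently long discrete sequence of supercompact cardinals, and the copy again satisfies $(\star)$.
Thus Theorems \ref{necessary} and \ref{sufficient} show that, relative to supercompact cardinals, an interleaving is consistent with $\gch$ exactly when it satisfies $(\star)$.
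This is our answer to Question \ref{q1}.
If $\Omega$ is inaccessible and all terms of the pattern are below $\Omega$, then $V[G^*]_\Omega$ realizes the pattern as a proper class.

\section{Open Problems}\label{sec5}
The proof of Theorem \ref{adequate} uses $\gch$ at every $\delta$-gap that it passes through, while Theorem \ref{zfc} does not use it at all.
\begin{question}
Does Theorem \ref{main} hold in $\zfc$ for $\lambda>K(\omega_1)$?
\end{question}
Our classification concerns the order of the jumps and the values.
The $\kappa_j$ are regular in our models, whereas \cite{RYY} makes them singular.
\begin{question}
Which cofinalities can be prescribed for the $\kappa_j$ in a pattern that satisfies $(\star)$?
\end{question}
Finally, the results above compare these cardinals within one universe, and they do not settle their consistency strength.
\begin{question}
Is an $\omega_1$-strongly compact cardinal equiconsistent with a strongly compact cardinal?
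\end{question}

\end{document}
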